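# The Llibre–Ramírez–Sadovskaia conjecture on algebraic limit cycles fails in every degree n ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Llibre, Ramírez and Sadovskaia conjectured that the maximal number of algebraic limit cycles of a planar polynomial vector field of degree $n$ is $1+(n-1)(n-2)/2$. We disprove this for every $n\ge3$. In particular, we give an explicit cubic system with three hyperbolic algebraic limit cycles.

## 1. Introduction

Let $X$ be a real polynomial vector field in the plane. An algebraic curve $F=0$ is *invariant* if $XF=KF$ for some polynomial $K$. A limit cycle is *algebraic* if it lies on an invariant algebraic curve. Let $H_a(n)$ be the supremum of the number of algebraic limit cycles over all fields of degree at most $n$. Determining $H_a(n)$ is known as Hilbert's 16th problem for algebraic limit cycles.

The following was posed in 2010, in the form of a question, as Conjecture 3 of [10]. See also [14].

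**Conjecture (Llibre–Ramírez–Sadovskaia).** $H_a(n)=\binom{n-1}{2}+1$.

### Previous results

Let $M(n)=\binom{n-1}{2}+1$ for even $n$ and $M(n)=\binom{n-1}{2}$ for odd $n$. This is Harnack's maximal number of ovals of a curve of degree $n$ [4].

- Christopher [1], improving on Winkel [13], realized the ovals of a nonsingular curve of degree $n$ as limit cycles of a field of degree $n$. Hence $H_a(n)\ge M(n)$.
- Llibre, Ramírez and Sadovskaia [10] proved that $M(n)$ is the exact maximum when the invariant curves are generic.
- Zhang [14] extended this to fields whose invariant curves, together with the line at infinity, are nodal.
- Llibre and Zhao [9] found cubic systems with two algebraic limit cycles.

See [8] for a survey. The recent paper of Plesa, Erban, Gasull and Craciun [11] lists the best known bounds as $H_a(3)\ge2$ and $H_a(n)\ge M(n)$ for $n\ge4$. The much larger lower bounds now available for the unrestricted Hilbert number, such as [12], count cycles that need not be algebraic.

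### New results

**Theorem 1.** *For every $n\ge3$ there is a polynomial vector field of degree $n$ with at least $\binom{n-1}{2}+2$ hyperbolic algebraic limit cycles. For every odd $n\ge9$ there is one with at least $\binom{n-1}{2}+3$. Thus the conjecture is false for every $n\ge3$.*

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| previous lower bound | 2 | 4 | 6 | 11 | 15 | 22 | 28 |
| conjectured maximum | 2 | 4 | 7 | 11 | 16 | 22 | 29 |
| Theorem 1 | **3** | **5** | **8** | **12** | **17** | **23** | **31** |

**Theorem 2.** *The cubic system*
$$
\begin{aligned}
\dot x&=xy^2+(x^2-1)(12y+30x-24),\\
\dot y&=3y^3-176xy^2+(50x^2-32x-10)y-200(x^2-1)(6y+10x-8)
\end{aligned}
\tag{1}
$$
*has three hyperbolic limit cycles on the invariant quintic $F_3=0$, where*
$$
F_3=\frac{y^3}{100}+x(x^2-1)y^2+(x^2-1)^2(6y+10x-8).
$$

### Method

We start from the way Espín Buendía and Jiménez López [2, §§5–6] realize $\omega$-limit sets of analytic flows. They replace the desired set by a convenient singular model $\{F=0\}$. They then build a field that preserves a multivalued function of the form $\log|F|-\int\eta$. A nonzero period of the 1-form $\eta$ forces $|F|$ to change at each turn, so that $\{F=0\}$ becomes a limit set. Earlier versions of this mechanism appear in [1, 6, 7, 13].

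We use the same equation $dF/F=\eta$. As in [1], we let $\eta$ be non-closed, so that it has a nonzero period on every oval. The new point is to match the singularities of the curve to $\eta$ so that terms of the vector field cancel. Certain singular curves of degree $n+1$ or $n+2$ then need only a field of degree $n$. We show that these curves can have more ovals than the conjecture allows.

## 2. From ovals to limit cycles

An *oval* of a smooth function $F$ is a compact connected component of $\{F=0\}$ on which $\nabla F\neq0$. It is a smooth Jordan curve.

**Lemma 3.** *Let $F,q,A,B,Z$ be real polynomials, with $Z$ and $F$ coprime. Suppose that*
$$
X=\frac1Z\,\bigl(BF-qF_y,\;qF_x-AF\bigr)
\tag{2}
$$
*is polynomial, and put $\eta=(A\,dx+B\,dy)/q$. Let $\gamma$ be an oval of $F$, bounding the closed disc $D$. If neither $q$ nor $d\eta$ vanishes anywhere on $D$, then $\gamma$ is a hyperbolic algebraic limit cycle of $X$.*

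*Proof.* Direct substitution gives
$$
XF=KF,\qquad K=\frac{BF_x-AF_y}{Z}=\eta(X).
$$
Since $XF$ is a polynomial and $Z$ is coprime to $F$, the function $K$ is a polynomial. So $F=0$ is invariant.

On $\gamma$ we have $ZX=q\,(-F_y,F_x)\ne0$. Thus $X$ is nonzero and tangent to $\gamma$, and $\gamma$ is a periodic orbit.

Use $s=F$ as a coordinate on a transversal to $\gamma$. Because $XF=KF$, the return map is
$$
s\longmapsto s\exp\int_0^{T(s)}K\,dt,
$$
where the integral is taken along the orbit up to its return time $T(s)$. By Green's theorem, the derivative of this map at $s=0$ is
$$
\exp\oint_\gamma\eta=\exp\Bigl(\pm\iint_D d\eta\Bigr)\neq1. \qquad\square
$$

The expression for the multiplier in terms of $K$ is well known; see [3]. The next two propositions contain the cancellations.

**Proposition 4.** *Let $n\ge3$, $\varepsilon\ne0$, $Z=x^2-1$ and*
$$
F=\varepsilon y^n+xZy^{n-1}+Z^2G,\qquad \deg G\le n-2.
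$$
*Every oval of $F$ that misses the line $y=0$ is a hyperbolic algebraic limit cycle of the following system of degree $n$:*
$$
\begin{aligned}
\dot x&=xy^{n-1}+Z(nG-yG_y),\\
\dot y&=3y^n+y(4xG+ZG_x)-\tfrac2\varepsilon\,(xy^{n-1}+ZG).
\end{aligned}
\tag{3}
$$

*Proof.* Take $q=y$, $A=2/\varepsilon$ and $B=n$. Since $(xZ)'-2=3Z$, we have
$$
\begin{aligned}
nF-yF_y&=xZy^{n-1}+Z^2(nG-yG_y),\\
yF_x-\tfrac2\varepsilon F&=3Zy^n+yZ(4xG+ZG_x)-\tfrac2\varepsilon Z(xy^{n-1}+ZG).
\end{aligned}
$$
So (2) is the system (3). Its degree is at most $n$, and the monomial $xy^{n-1}$ in $\dot x$ does not cancel.

The polynomials $F$ and $Z$ are coprime because $F(\pm1,y)=\varepsilon y^n$. Finally, $d\eta=\frac{2}{\varepsilon y^2}\,dx\wedge dy$, and an oval missing $y=0$ bounds a disc missing $y=0$. Apply Lemma 3. $\square$

**Proposition 5.** *Let $a\ne b$ be positive integers with $a+b=n+1$, and let*
$$
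F=c\,x^ay^b+\alpha\,x^{a-1}y^b+\beta\,x^ay^{b-1}+G,\qquad c\neq0,\quad \deg G\le n-1.
\tag{4}
$$
*There is a field of degree $n$ for which all ovals of $F$ are hyperbolic algebraic limit cycles.*

*Proof.* We may assume $c=1$. Then $F-(x+\alpha/a)^a(y+\beta/b)^b$ has degree at most $n-1$. After a translation we may therefore assume $\alpha=\beta=0$.

Take $Z=1$, $q=1+\varepsilon xy$, $A=\varepsilon ay$ and $B=\varepsilon bx$. The operators $x\partial_x-a$ and $y\partial_y-b$ both annihilate $x^ay^b$. Hence (2) becomes
$$
\dot x=-F_y-\varepsilon x\,(yG_y-bG),\qquad
\dot y=F_x+\varepsilon y\,(xG_x-aG).
$$
For small $\varepsilon$ this field has degree exactly $n$. Moreover,
$$
d\eta=\frac{\varepsilon(b-a)}{(1+\varepsilon xy)^2}\,dx\wedge dy .
$$
There are finitely many ovals. Choose $\varepsilon\ne0$ so small that $q>0$ on all the discs they bound, and apply Lemma 3. $\square$

It remains to find curves of these two forms with many ovals.

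Call a closed topological disc $D$ a *trap* for $F$ if $F$ has one strict sign on $\partial D$ and takes the opposite sign somewhere in $D$. A trap remains a trap under small perturbations of $F$. If $\{F=0\}$ has no singular point in a trap $D$, then the interior of $D$ contains an oval. Indeed, $F$ has a zero in $D$, and the component of $\{F=0\}$ through that zero cannot meet $\partial D$.

## 3. Degrees three and four

### Proof of Theorem 2

System (1) is (3) with $n=3$, $\varepsilon=1/100$ and $G=6y+10x-8$. For a direct check of invariance, the cofactor is
$$
K=9y^2-328xy-1050x^2-96x+1170 .
$$
By Proposition 4, it suffices to find three ovals of $F_3$ that miss $y=0$.

Away from $x=\pm1$, use coordinates $(x,w)$ with $y=Zw$. Then $F_3=Z^3f$, where
$$
f(x,w)=\frac{w^3}{100}+xw^2+6w+r(x),\qquad
r(x)=\frac{10x-8}{x^2-1}=\frac1{x-1}+\frac9{x+1}.
$$
On $(-1,1)$ the function $r$ decreases from $+\infty$ to $-\infty$, with $r(0)=8$ and $r(4/5)=0$. On $(1,\infty)$ it is positive, and it tends to $+\infty$ as $x\to1$.

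For small $\rho>0$, the following three rectangles are traps for $f$.

**The rectangle $R_1=[0,1-\rho]\times[-100,-2]$.** Here $r\le8$.

- On $x=0$, we have $f<6w+8<0$.
- On $w=-2$, we have $f<4x-4<0$.
- On $w=-100$, we have $f=10^4(x-1)-600+r<0$.
- On $x=1-\rho$, we have $f<0$, because $r\to-\infty$ as $\rho\to0$.

Inside, $f(4/5,-50)=450>0$.

**The rectangle $R_2=[-1+\rho,0]\times[0,100]$.** Here $r\ge8$.

- On $x=0$ and on $w=0$, we have $f\ge r>0$.
- On $w=100$, we have $f=10^4(1+x)+600+r>0$.
- On $x=-1+\rho$, we have $f>0$, because $r\to+\infty$.

Inside, $f(-4/5,50)=-450+400/9<0$.

**The rectangle $R_3=[1+\rho,10]\times[-6,0]$.**

- On $w=0$, we have $f=r>0$.
- On $w=-6$, we have $f>-3+36(x-1)+\frac1{x-1}\ge9$.
- On $x=10$, we have $f\ge\frac{99}{10}w^2+6w+\frac{92}{99}>0$, since this quadratic has discriminant $-4/5$.
- On $x=1+\rho$, we have $f>0$, because $r\to+\infty$.

Inside, $f(2,-2)=-8/100<0$.

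We now show that $\{f=0\}$ is nonsingular. The discriminant of $f$ with respect to $w$ is
$$
\mathcal D(x)=36x^2-4x^3r+\frac{108}{100}\,xr-\frac{27}{10^4}\,r^2-\frac{864}{100}.
$$
Thus $Z^2\mathcal D$ is a polynomial of degree $6$, with leading coefficient $-4$.

The zero set of $f$ in each $R_k$ is a compact subset of the interior of $R_k$. Its projection to the $x$-axis contains an interval, because $f$ changes sign on every vertical segment of $R_k$ near the marked interior point. By the implicit function theorem, $f_w=0$ at the leftmost and rightmost points of this zero set.

This gives two distinct roots of $\mathcal D$ in each of $(-1,0)$, $(0,1)$ and $(1,10)$. Hence all roots of $\mathcal D$ are simple. At a singular point of $\{f=0\}$, the curves $f=0$ and $f_w=0$ would have intersection multiplicity at least two, which would give a multiple root of $\mathcal D$. So there is no singular point.

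The interior of each $R_k$ therefore contains an oval. There $w\ne0$ and $Z\ne0$, so these give three ovals of $F_3$ that miss $y=0$. $\square$

### A quartic system with five algebraic limit cycles

We perform one step of Harnack's perturbation method [4]. For small $\delta>0$, put
$$
F_4=yF_3+\delta Z^2 .
$$
This has the form required in Proposition 4, with $n=4$, $\varepsilon=1/100$ and $G=y(6y+10x-8)+\delta$. In the coordinates $(x,w)$,
$$
F_4=Z^4g,\qquad g=wf+\frac{\delta}{Z^2}.
$$
By Sard's theorem applied to $Z^2wf$, the curve $g=0$ is nonsingular for almost every $\delta$. We use only such values.

The three ovals found above are also ovals of $wf$. For small $\delta$ they persist as ovals of $g$ in the interiors of $R_1,R_2,R_3$.

For small $\sigma>0$, let $D_4$ and $D_5$ be the closed regions between the graphs $w=0$ and $w=-r(x)/4$ over the intervals $[-1+\sigma,\,4/5]$ and $[4/5,\,1-\sigma]$ respectively. Each is a curvilinear triangle. We show that both are traps for $g$.

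*Interior points.* For fixed $x$ we have $wf=r(x)w+O(w^2)$. So $wf<0$ at some interior point of $D_4$ with $x=0$, and at some interior point of $D_5$ with $x=9/10$. These points do not depend on $\sigma$. Fix $\delta$ so small that $g<0$ at both.

*The two graphs.* On $w=0$ we have $g=\delta/Z^2>0$. On $w=-r/4$ we have
$$
wf=w^2\Bigl(\frac{w^2}{100}+xw+2\Bigr).
$$
Here $xw=-xr/4\ge0$ if $x\le0$ or $x\ge4/5$. If $0\le x\le4/5$, then $0\le r\le8$, so $xw\ge-2$. Thus $wf\ge0$ and $g>0$ on this graph.

*The vertical sides.* There is a constant $C$ such that $wf\ge-C(1+|r|^{4/3})$ for $|x|<1$ and all $w$. To see this, write
$$
wf=\Bigl(\frac{w^4}{200}+xw^3+6w^2\Bigr)+\Bigl(\frac{w^4}{200}+rw\Bigr)
$$
and minimize each bracket. Since $|r|\le18/|Z|$, the term $\delta/Z^2$ dominates as $x\to\pm1$. So $g>0$ on the vertical sides once $\sigma$ is small.

The interiors of $R_1,R_2,R_3,D_4,D_5$ are pairwise disjoint. For the pair $R_1,D_4$, note that $w\ge-2$ on $D_4\cap\{x\ge0\}$. All five interiors miss $w=0$ and $Z=0$.

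Hence $F_4$ has five ovals that miss $y=0$. By Proposition 4, Theorem 1 holds for $n=4$. $\square$

## 4. Degrees five and higher

We use Viro's patchworking with the Harnack distribution of signs [5]. Our polynomials omit some monomials of their Newton polygon, so we prove the required statement directly. For lattice points, $p\equiv p'$ means congruence modulo $2$ in both coordinates.

Let $S\subset\mathbb Z_{\ge0}^2$ be finite and let $h:S\to\mathbb R$. For $p\in S$, define
$$
\ell_p(\xi)=2\langle p,\xi\rangle-h(p),\qquad
C_p=\{\xi\in\mathbb R^2:\ \ell_p(\xi)\ge\ell_{p'}(\xi)\text{ for all }p'\in S\}.
$$
The cell $C_p$ is closed and convex. It is bounded if $p$ is interior to the convex hull of $S$, because then no nonzero vector $\xi$ satisfies $\langle p'-p,\xi\rangle\le0$ for all $p'\in S$.

For $t>1$, put
$$
P_t(x,y)=\sum_{(i,j)\in S}(-1)^{ij}\,t^{-h(i,j)}x^iy^j .
$$

**Lemma 6.** *Let $I\subset S$. Suppose that every $p\in I$ satisfies the following conditions.*

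1. *$C_p$ is bounded and contains a point at which $\ell_p>\ell_{p'}$ for all $p'\ne p$.*
2. *$C_p\cap C_{p'}=\emptyset$ whenever $p'\in S\setminus\{p\}$ and $p'\equiv p$.*

*Then for large $t$ the polynomial $P_t$ has $|I|$ pairwise disjoint traps, none of which meets a coordinate axis.*

*Proof.* For $p=(k,l)\in I$, let
$$
\Phi_p(\xi)=\bigl((-1)^{l+1}t^{2\xi_1},\,(-1)^{k+1}t^{2\xi_2}\bigr).
$$
This is a homeomorphism from $\mathbb R^2$ onto an open quadrant. Congruent points $p$ give the same map, and noncongruent points give different quadrants.

In $P_t\circ\Phi_p$, the term with index $(i,j)$ has sign
$$
(-1)^{ij+i(l+1)+j(k+1)}=(-1)^{(k+1)(l+1)}\,(-1)^{(i+k+1)(j+l+1)}.
$$
The last exponent is odd exactly when $(i,j)\equiv p$. Hence
$$
(-1)^{(k+1)(l+1)}P_t(\Phi_p(\xi))
=\sum_{p'\not\equiv p}t^{\ell_{p'}(\xi)}-\sum_{p'\equiv p}t^{\ell_{p'}(\xi)}.
\tag{5}
$$

Let $N_p$ be the closed $\tau$-neighbourhood of $C_p$, which is a convex disc. By condition 2, we can choose $\tau>0$ so that $N_p$ misses every other cell with congruent index, and so that the discs $N_p$ with congruent indices in $I$ are pairwise disjoint.

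No point of $\partial N_p$ lies in a cell whose index is congruent to $p$. By compactness,
$$
\max_{p'\not\equiv p}\ell_{p'}-\max_{p'\equiv p}\ell_{p'}
$$
has a positive lower bound on $\partial N_p$. So for large $t$, the right side of (5) is positive on $\partial N_p$. It is negative at the point given by condition 1. The discs $\Phi_p(N_p)$ are the required traps. $\square$

**Proposition 7.** *Let $a\ge3$, $b\ge2$ and $d=a+b-2$. There is a polynomial of the form (4), with $n=d+1$, having at least*
$$
\binom d2+1+e_1+e_2
$$
*ovals. Here $e_1=1$ if $b\ge3$, and $e_2=1$ if $a$ and $b$ are both even. Each is $0$ otherwise.*

*Proof.* **Step 1: the support.** Put
$$
T=\{(i,j)\in\mathbb Z_{\ge0}^2: i+j\le d\},\qquad
u=(a-1,b),\quad v=(a,b-1),\quad m=(a,b).
$$
Let $E=\{u,v\}$ if $b\ge3$, and $E=\{u\}$ if $b=2$. Define
$$
S_0=T\cup E,\qquad S=S_0\cup\{m\},\qquad
I_0=\{(i,j)\in T:i,j\ge1\},\qquad I=I_0\cup E .
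$$
Then $|I|=\binom d2+1+e_1$.

Set $h(p)=|p|^2$ on $S_0$ and $h(m)=L$, where $L$ will be large. The resulting polynomial $P_t$ has the form (4).

Let $\Delta$ be the quadrilateral with vertices $(0,0),(d,0),m,(0,d)$. It is defined by $i,j\ge0$ and
$$
i+j-\frac{2i}{a}\le d,\qquad i+j-\frac{2j}{b}\le d .
\tag{6}
$$
Both inequalities in (6) are strict at every point of $S$ other than $(d,0)$, $m$ and $(0,d)$. This is immediate on $T$. At $u$ it uses $a\ge3$, and at $v$ it uses $b\ge3$. In particular, every $p\in I$ is interior to $\Delta$, so $C_p$ is bounded.

**Step 2: the hypotheses of Lemma 6.** For $p\in S_0$ we have $\ell_p(\xi)=|\xi|^2-|\xi-p|^2$. Thus $C_p$ is contained in the Voronoi cell $V_p$ of $p$ with respect to $S_0$.

Every $p\in I_0$ is interior to the convex hull of $T\cup\{u\}$, because $u$ lies beyond the hypotenuse of $T$. So $V_p$ is compact for $p\in I_0$. Choose $L$ so large that

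- $\ell_m<\ell_p$ on $V_p$ for each $p\in I_0$;
- $\ell_m(p)<\ell_p(p)$ for each $p\in E$.

Condition 1 then holds for every $p\in I$, at the point $\xi=p$.

For condition 2, let $p\in I$ and let $p'\ne p$ be a point of $S$ congruent to $p$.

Suppose first that $p'=m$. Then $p\notin E$, since neither $u$ nor $v$ is congruent to $m$. So $C_p\cap C_m=\emptyset$ by the choice of $L$.

Now suppose that $p'\in S_0$. The coordinate sums of $p$ and $p'$ have the same parity, and $u\not\equiv v$. So either both sums are at most $d$, or one is $d+1$ and the other is at most $d-1$. In both cases the lattice point $p''=(p+p')/2$ belongs to $T$. By strict convexity of $|\cdot|^2$,
$$
\ell_{p''}>\tfrac12(\ell_p+\ell_{p'})\quad\text{everywhere}.
$$
Hence $\ell_p$ and $\ell_{p'}$ are never both maximal, and condition 2 holds.

Fix a large $t$. By Lemma 6, $P_t$ has $|I|$ disjoint traps off the axes. By Sard's theorem, we can add an arbitrarily small constant to $P_t$ to obtain a polynomial $F$ with nonsingular real zero set. Then $F$ has the form (4) and has at least $|I|$ ovals that miss the axes.

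**Step 3: one more oval when $a$ and $b$ are even.** In this case $d$ is even. The monomials $x^d$, $x^ay^b$ and $y^d$ are nonnegative, and their coefficients in $F$ are positive. Let $W$ be the sum of these three monomials.

Every other exponent $(i,j)\in S$ satisfies (6) strictly, so it lies in $\theta\Delta$ for some $\theta<1$. It is therefore a nonnegative combination of $(d,0)$, $m$ and $(0,d)$ with total weight at most $\theta$. This gives $|x^iy^j|\le W^\theta$ whenever $W\ge1$.

It follows that $F\to+\infty$ at infinity. So every component of $\{F=0\}$ is an oval. On the other hand,
$$
P_t(-t^2,0)=\sum_{i=0}^d(-1)^i\,t^{1-(i-1)^2}=-t+O(1).
$$
We may therefore assume that $F(-t^2,0)<0$. Then $F$ has a zero on the $x$-axis, and the oval through that zero differs from the $|I|$ ovals already found. $\square$

### Proof of Theorem 1

Degrees $3$ and $4$ were treated in Section 3. For $n\ge5$, apply Proposition 7 with the following exponents.

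| degree | $(a,b)$ | ovals obtained |
|---|---|---|
| $n=5$ | $(4,2)$ | $\binom42+2=8$ |
| $n\ge6$ | $(n-2,\,3)$ | $\binom{n-1}2+2$ |
| odd $n\ge9$ | $(n-3,\,4)$ | $\binom{n-1}2+3$ |

In every case $a+b=n+1$ and $a\ne b$. By Proposition 5, these ovals are hyperbolic algebraic limit cycles of a field of degree $n$. $\square$

## 5. Remarks

The examples are consistent with the upper bounds of [10] and [14], because their invariant curves are not nodal. The quintic $F_3=0$ has ordinary cusps at $(\pm1,0)$, and the curves of Section 4 have a non-nodal singularity at infinity. Thus the nodal hypothesis in Zhang's theorem cannot be removed in any degree $n\ge3$.

We do not determine $H_a(n)$, and we do not know whether $H_a(n)-\binom{n-1}{2}$ is bounded. The remaining case of the conjecture, that a quadratic system has at most one algebraic limit cycle, is not decided here.
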